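# A short proof of the existence of Skyrme minimizers on closed three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auckly and Kapitanski proved that the Skyrme energy attains its minimum in every topological sector, both for maps from a closed 3-manifold to a compact Lie group and for flat connections. We give a shorter proof in the same generality, including the construction of the invariants for finite-energy fields. The hardest step of the original proof is that a flat $L^2$ connection is locally pure gauge. We obtain this by averaging the radial gauge over its centre. One compactness lemma then produces developing maps and preserves flatness, holonomy and the one-dimensional invariant in the limit.

## 1. Introduction

### The theorem

Let $M$ be a closed, connected, oriented Riemannian 3-manifold. Let $G$ be a compact Lie group, realized as a group of unitary matrices, with identity component $G_0$. Write
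$$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_N\oplus\mathfrak z,$$
with each $\mathfrak g_k$ simple and $\mathfrak z$ the centre. The universal cover $p:\tilde G\to G_0$ splits as $\tilde G=\tilde G_1\times\dots\times\tilde G_N\times\mathfrak z$, with each $\tilde G_k$ compact.

Fix a principal $G$-bundle over $M$ and a smooth connection $B$, not necessarily flat, whose holonomy lies in the centre $Z(G)$. Thus, in a suitable atlas, the transition functions take values in $Z(G)$ and the local forms of $B$ take values in its Lie algebra. Connections can then be written $B+a$, where the *potential* $a$ is a $\mathfrak g$-valued 1-form on $M$. We always assume $a\in L^2$. Gauge transformations are maps $u\in W^{1,2}(M,G)$, acting by
$$a^u=u^{-1}au+u^{-1}du .$$
A potential is *flat* if, as distributions,
$$da+\tfrac12[a,a]+F_B=0. \tag{1}$$
Its Skyrme energy is
$$E[a]=\int_M \tfrac12|a|^2+\tfrac1{16}|[a,a]|^2 .$$
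Here $|\cdot|$ may come from any invariant inner product on $\mathfrak g$. It may also be the Killing seminorm $|X|^2=-\frac18\operatorname{Tr}(\operatorname{ad}X\operatorname{ad}X)$ used in [1], which vanishes on $\mathfrak z$. Everywhere except in $E$, we use a positive definite invariant inner product.

The sectors are defined by three invariants.

* **The holonomy** $\rho:\pi_1(M)\to G$, up to conjugacy. Fix a flat potential $b$ of finite energy with holonomy $\rho$. It need not be smooth. The other flat potentials with this holonomy will be written $b^u$.

* **The class** $\alpha_u\in\operatorname{Hom}(\pi_1M,\pi_1G_0)=H^1(M;H_1(G_0))$. This is the holonomy of $u^{-1}du$ regarded as a $\tilde G$-connection. For each $\alpha$, fix a smooth map $v_\alpha:M\to G_0$ inducing $\alpha$ on $\pi_1$. Such maps exist because $\pi_2(G_0)=0$.

* **The degrees** $c(u)=(c^1(u),\dots,c^N(u))$, given by
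$$c^k(u)=\int_M(uv_{\alpha_u}^{-1})^*\Theta^k,\qquad \Theta^k=\langle\theta\wedge[\theta,\theta]\rangle_k,\qquad\theta=g^{-1}dg .$$
Here $\langle\cdot,\cdot\rangle_k$ is the Killing form of $\mathfrak g_k$, extended by zero and scaled so that $\Theta^k$ has integral $1$ on a generator of $\pi_3(\tilde G_k)\cong\mathbb Z$.

The *sector* with labels $\alpha$ and $c\in\mathbb R^N$ is
$$\mathcal S(b,\alpha,c)=\{\,b^u:\ u\in W^{1,2}(M,G),\ E[b^u]<\infty,\ \alpha_u=\alpha,\ c(u)=c\,\}.$$

**Theorem** (Auckly–Kapitanski [1]).

**(a)** *Every flat potential has a well-defined holonomy, and those with the same holonomy as $b$ are exactly the $b^u$ with $u\in W^{1,2}(M,G)$. The class $\alpha_u$ is defined for every such $u$. The integrals $c^k(u)$ converge absolutely whenever $E[b^u]<\infty$.*

**(b)** *Every nonempty sector $\mathcal S(b,\alpha,c)$ contains a minimizer of $E$. The sector is nonempty for every $\alpha$ and every $c\in\mathbb Z^N$.*

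Part (b) is Theorem 1 of [1], and part (a) is what is needed to state it. On the trivial bundle with $B=b=0$, part (b) says that $E(u)=E[u^{-1}du]$ attains its minimum among finite-energy maps with prescribed $\alpha_u$ and $c(u)$. This is Corollary 2 of [1].

In [1], fields are taken modulo constant gauge transformations. These preserve $E$, so minimizers pass to the quotient. Also, [1] attaches the labels $\alpha,c$ to $a$ by choosing some $u$ with $a=b^u$. We keep $u$ in the notation because this choice need not be unique.

### Previous work

Kapitanski [5] proved the theorem for maps into $SU(2)$. The only proof of the general theorem known to me is that of [1]. It is surveyed in [3], and its method is carried over to related models in [2, 6].

Its main step is a nonlinear Poincaré lemma [1, Lemma 3]: a flat $L^2$ connection on a cube equals $u^{-1}du$ for some $u\in W^{1,2}$. The proof takes several pages. It selects a flag of generic slices, shows that flatness restricts to each slice, and solves rough ordinary differential equations by induction on dimension.

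The same equation has since been studied as a Pfaff system, using Coulomb gauges and compensated compactness. Litzinger [9] treats $L^2$ coefficients in dimension two, and the preprint [7] addresses higher dimensions. Li and Su [8] treat coefficients in weak Morrey spaces.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **The nonlinear Poincaré lemma follows from an $L^1$ estimate for smooth connections** (Lemma 2). It needs no slicing, induction, rough differential equations, Coulomb gauge or smallness assumption.

2. **One closure lemma for gauge equivalence** (Lemma 1) constructs developing maps and preserves both $\rho$ and $\alpha$ under weak limits. No continuity theorem for holonomy is needed.

3. **The div–curl lemma, used twice in [1], is not needed.** The weak limit is flat because it is a gauge transform of $b$. The degrees converge because formula (5) expresses them as pairings of strongly and weakly convergent factors.

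We also treat explicitly the case $\mathfrak z\ne0$, where $\tilde G$ is noncompact and the Killing energy is not coercive.

The tools are classical. The radial gauge is the Fock–Schwinger gauge, or the exponential gauge of [11]. Averaging over the centre is familiar from the linear Poincaré lemma [4]. The Hodge-theoretic treatment of $\int a\wedge da$ is standard for the Hopf invariant; see [2, §4]. From [1] we keep the definitions, the use of Rellich's theorem for gauge transformations, and the idea of expanding the cubic integrand. No result of [1] is assumed.

## 2. Flat $L^2$ connections are locally pure gauge

In this section and the next, the structure group is $H=K\times\mathbb R^\ell$, where $K$ is a compact group of unitary matrices. This covers both $G$ and $\tilde G$. Forms take values in the Lie algebra of $H$, and $F_A=dA+\frac12[A,A]$.

Since $K$-valued maps are bounded, the product rule shows that $W^{1,2}(\Omega,H)$ is a group acting on $L^2$ one-forms by $A\mapsto A^u$. On the factor $\mathbb R^\ell$, the action reads $A^u=A+du$.

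**Lemma 1 (gauge equivalence is closed).** *Let $\Omega$ be $M$ or a bounded convex open subset of $\mathbb R^m$. Let $A_n,C_n,A,C$ be $L^2$ one-forms, with $A_n=C_n^{u_n}$ and $u_n\in W^{1,2}(\Omega,H)$. Suppose that*
$$A_n\rightharpoonup A\ \text{ in }L^2,\qquad C_n\to C\ \text{ in }L^1 .$$
*Then $A=C^u$ for some $u\in W^{1,2}(\Omega,H)$. If $H$ is compact, $u$ can be taken to be the almost everywhere limit of a subsequence of $u_n$.*

*Proof.* Treat the two factors of $H$ separately. For $K$, the maps $u_n$ are uniformly bounded, and
$$du_n=u_nA_n-C_nu_n$$
is bounded in $L^1$. By Rellich's theorem, a subsequence converges almost everywhere to a $K$-valued map $u$, and hence also in $L^2$. Then $u_nA_n\to uA$ as distributions and $C_nu_n\to Cu$ in $L^1$. Therefore $du=uA-Cu\in L^2$.

For $\mathbb R^\ell$, we have $du_n=A_n-C_n$. Subtract from each $u_n$ its mean. The Poincaré inequality and Rellich's theorem give a subsequential $L^1$ limit $u$ with $du=A-C\in L^2$. Hence $u\in W^{1,2}$. ∎

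**Lemma 2 (averaged radial gauge).** *Let $D\subset\mathbb R^m$ be a bounded convex open set of diameter $\delta$, and let $A$ be a smooth one-form near $\overline D$. Then $A=C^u$, with $C$ and $u$ smooth on $\overline D$ and*
$$\|C\|_{L^1(D)}\le 2^m\delta\,\|F_A\|_{L^1(D)} .$$

*Proof.* Fix $y\in D$ and write $x_t=(1-t)y+tx$. Define $u_y(x)=g(1)$, where
$$\dot g(t)=g(t)\sum_i(x-y)^iA_i(x_t),\qquad g(0)=1 .$$
The map $u_y$ is smooth, and $u_y(x_t)=g(t)$. Put
$$C=C_y=u_y(A-u_y^{-1}du_y)u_y^{-1}.$$
Then $A=C^{u_y}$ and $\sum_i(x-y)^iC_i(x)=0$. The last identity and its derivative in $x^j$ give
$$\sum_i(x-y)^i(F_C)_{ij}=C_j+\sum_i(x-y)^i\partial_iC_j .$$
Evaluated at $x_t$, the right side is $\frac{d}{dt}\big(tC_j(x_t)\big)$. Integrating in $t$ and using $|F_C|=|F_A|$, we obtain
$$|C_y(x)|\le\delta\int_0^1|F_A|\big((1-t)y+tx\big)\,dt. \tag{2}$$

Now integrate (2) over $(x,y)\in D\times D$. For $t\ge\frac12$, change variables from $x$ to $x_t\in D$. For $t\le\frac12$, change variables from $y$ to $x_t\in D$. In either case the Jacobian is at least $2^{-m}$, so
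$$\int_D\|C_y\|_{L^1(D)}\,dy\le 2^m\delta\,|D|\,\|F_A\|_{L^1(D)} .$$
Some $y$ therefore gives the required bound. ∎

**Proposition 3 (nonlinear Poincaré lemma).** *Let $D\subset\mathbb R^m$ be bounded, convex and open. An $L^2$ one-form $A$ on $D$ satisfies $F_A=0$ as distributions if and only if $A=u^{-1}du$ for some $u\in W^{1,2}(D,H)$. On any connected open subset, such a "developing map" $u$ is unique up to a constant left factor.*

*Proof.* Suppose first that $A$ is $L^2$ and flat on a neighbourhood of $\overline D$. Let a subscript $\varepsilon$ denote mollification. Since $A_\varepsilon\to A$ in $L^2(D)$,
$$F_{A_\varepsilon}=\tfrac12\big([A_\varepsilon,A_\varepsilon]-[A,A]_\varepsilon\big)\longrightarrow0\quad\text{in }L^1(D).$$
By Lemma 2, the $A_\varepsilon$ are gauge transforms of forms tending to $0$ in $L^1$. By Lemma 1, $A=0^u=u^{-1}du$.

In general, assume $0\in D$. For $0<\lambda<1$, the pullback of $A$ under $x\mapsto\lambda x$ is flat near $\overline D$, so it is a gauge transform of $0$. These pullbacks tend to $A$ in $L^2(D)$ as $\lambda\uparrow1$, and Lemma 1 applies again.

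Conversely, $d(f\,dh)=df\wedge dh$ for $f,h\in W^{1,2}$, by smooth approximation. Hence
$$d(u^{-1}du)=d(u^{-1})\wedge du=-u^{-1}du\wedge u^{-1}du .$$
Uniqueness follows from $d(uw^{-1})=u(u^{-1}du-w^{-1}dw)w^{-1}$. ∎

## 3. Holonomy

Given Proposition 3, holonomy is constructed just as for smooth connections. We need two cases: $H=G$ with the given bundle and connection $B$, and $H=\tilde G$ with the trivial bundle and $B=0$.

Choose a finite good cover $\{U_i\}$ of $M$, so that all nonempty intersections are contractible. Take it fine enough that each $U_i$ lies in a coordinate ball compactly contained in a chart of our bundle atlas.

We use the classical monodromy correspondence for bundles with discrete structure group [10, §13]. Consider constants $g_{ij}\in H$, indexed by nonempty overlaps, with $g_{ij}g_{jk}=g_{ik}$ on nonempty triple overlaps. Multiplying them along loops gives a homomorphism $\pi_1(M)\to H$. Two such cocycles give conjugate homomorphisms if and only if $g'_{ij}=h_ig_{ij}h_j^{-1}$ for constants $h_i\in H$. The correspondence is compatible with refinement of the cover.

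Let $B_i$ be the local forms of $B$ and $\psi_{ji}$ the transition functions. Both are central, so
$$B_i+a=(B_j+a)^{\psi_{ji}},\qquad (B_i+a)^u=B_i+a^u,$$
and (1) says that each $B_i+a$ has zero curvature. For flat $a$, Proposition 3 therefore gives $w_i\in W^{1,2}(U_i,H)$ and constants $g_{ij}$ with
$$B_i+a=w_i^{-1}dw_i,\qquad w_i=g_{ij}w_j\psi_{ji}\ \text{ on }U_i\cap U_j. \tag{3}$$
The $g_{ij}$ form a cocycle because the $\psi_{ji}$ do. Any other choice of developing maps has the form $h_iw_i$ and gives $h_ig_{ij}h_j^{-1}$. A change of trivializations multiplies the $w_i$ on the right and leaves the $g_{ij}$ unchanged.

The resulting conjugacy class of homomorphisms is the *holonomy* of $a$. This is the definition in [1], where the cover consists of the stars of a triangulation.

**Proposition 4.** *If $a$ is flat, the flat potentials with the same holonomy as $a$ are exactly the $a^u$ with $u\in W^{1,2}(M,H)$.*

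*Proof.* The maps $w_iu$ satisfy (3) for $a^u$, with the same cocycle. So $a^u$ is flat, by Proposition 3, and has the same holonomy.

Conversely, suppose $a'$ has the same holonomy as $a$. Multiply its developing maps $w_i'$ by constants so that $g'_{ij}=g_{ij}$. Since $\psi_{ji}$ is central, $w_i^{-1}w_i'=w_j^{-1}w_j'$ on overlaps. These maps patch to a map $u\in W^{1,2}(M,H)$ with $w_i'=w_iu$. Thus $a'=a^u$. ∎

Now let $u\in W^{1,2}(M,G)$. The form $u^{-1}du$ is flat, so it has $\tilde G$-valued developing maps $w_i$ and a holonomy $\alpha_u:\pi_1(M)\to\tilde G$. The maps $p\circ w_i$ are $G$-valued developing maps for the same form. So are the restrictions $u|_{U_i}$, whose cocycle is trivial. Hence $\alpha_u$ takes values in $\ker p=\pi_1(G_0)$. This subgroup is central, so $\alpha_u$ has no conjugacy ambiguity.

For smooth $u:M\to G_0$, we may take the $w_i$ to be local lifts of $u$. Then $\alpha_u$ is the map induced by $u$ on $\pi_1$.

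## 4. A formula for the degrees

Let $\mathsf G$ be the Green operator of the Hodge Laplacian on $M$, and put $Q=d^*\mathsf G$. By the Hodge theorem [12, Ch. 6], $a-Q\,da$ is closed for every smooth one-form $a$. Moreover $Q$ is bounded from $L^2$ to $W^{1,2}$, so it is compact on $L^2$. Stokes' theorem gives
$$\int_M\langle a\wedge da\rangle_k=\int_M\langle Q\,da\wedge da\rangle_k. \tag{4}$$
This identity extends to every $a$ with $a,da\in L^2$. Indeed, a partition of unity and mollification give smooth $a_\varepsilon$ with $a_\varepsilon\to a$ and $da_\varepsilon\to da$ in $L^2$.

Let $a=b^u$ have finite energy, so that $da\in L^2$ by (1). Set
$$v=v_{\alpha_u},\qquad \eta=v^{-1}dv,\qquad r=u^{-1}bu+\eta .$$
Then
$$[r,r]=u^{-1}[b,b]u+2[u^{-1}bu,\eta]+[\eta,\eta].$$
Since $\eta$ is smooth, there is a constant $\kappa$, depending only on $\eta$ and $G$, such that
$$|r|+|[r,r]|\le \kappa\big(1+|b|+|[b,b]|\big)\in L^2. \tag{$*$}$$

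We have $(uv^{-1})^{-1}d(uv^{-1})=v(a-r)v^{-1}$. The expression $\langle x\wedge[y,z]\rangle_k$ is invariant under conjugation by $G_0$ and symmetric in the three one-forms $x,y,z$. Therefore
$$
\begin{aligned}
(uv^{-1})^*\Theta^k&=\langle(a-r)\wedge[a-r,a-r]\rangle_k\\
&=\langle(a-3r)\wedge[a,a]\rangle_k+\langle(3a-r)\wedge[r,r]\rangle_k .
\end{aligned}
$$
Each of the last two terms pairs two $L^2$ forms, so it is integrable. This completes the proof of part (a) of the Theorem.

Now substitute $[a,a]=-2\,da-2F_B$. The term $F_B$ is $\mathfrak z$-valued and contributes nothing. Using (4), we obtain
$$c^k(u)=\int_M\big\langle(6r-2Q\,da)\wedge da\big\rangle_k+\int_M\big\langle(3a-r)\wedge[r,r]\big\rangle_k. \tag{5}$$

## 5. Existence of minimizers

Let $a_n=b^{u_n}$ be a minimizing sequence in a nonempty sector, with $\alpha_{u_n}=\alpha$ and $c(u_n)=c$. Put $\eta=v_\alpha^{-1}dv_\alpha$. The forms $u_n^{-1}du_n$ and $\eta$ have the same $\tilde G$-holonomy, so Proposition 4 gives
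$$u_n^{-1}du_n=\eta^{w_n},\qquad w_n\in W^{1,2}(M,\tilde G). \tag{6}$$

**Step 1: bounds.** The energy bounds $[a_n,a_n]$ in $L^2$, and hence $da_n$ by (1). If the norm in $E$ is positive definite, it also bounds $a_n$.

For the Killing seminorm, it remains to bound the $\mathfrak z$-component of $a_n$. Let $\phi_n$ be the $\mathfrak z$-component of $w_n$. Replace $u_n$ by $u_n\exp(-\phi_n)$, and replace that component of $w_n$ by $0$. Since $\exp\mathfrak z$ acts trivially on $\mathfrak g$, this subtracts $d\phi_n$ from $a_n$ and from both sides of (6). It therefore preserves $E$, $\alpha$ and $c$. The $\mathfrak z$-component of $a_n$ is now that of $u_n^{-1}bu_n+\eta$, which is bounded in $L^2$.

In either case, after passing to a subsequence,
$$a_n\rightharpoonup a,\qquad da_n\rightharpoonup da\qquad\text{in }L^2 .$$

**Step 2: flatness, holonomy and energy.** Apply Lemma 1 with $H=G$ and $C_n=b$. Along a further subsequence, $u_n\to u$ almost everywhere, where $u\in W^{1,2}(M,G)$ and $a=b^u$. By Proposition 4, $a$ is flat with holonomy $\rho$.

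On flat potentials, (1) gives
$$E[a]=\int_M\tfrac12|a|^2+\tfrac14|da+F_B|^2 .$$
This expression is weakly lower semicontinuous in $(a,da)\in L^2\times L^2$. Hence $E[a]\le\liminf E[a_n]$.

**Step 3: the class $\alpha$.** By dominated convergence, $u_n^{-1}bu_n\to u^{-1}bu$ in $L^2$. Thus
$$\eta^{w_n}=a_n-u_n^{-1}bu_n\ \rightharpoonup\ a-u^{-1}bu=u^{-1}du .$$
Lemma 1, with $H=\tilde G$ and $C_n=\eta$, shows that $u^{-1}du$ is a $\tilde G$-gauge transform of $\eta$. By Proposition 4, $\alpha_u=\alpha$.

**Step 4: the degrees.** Put $r_n=u_n^{-1}bu_n+\eta$. By $(*)$ and dominated convergence, $r_n\to r$ and $[r_n,r_n]\to[r,r]$ in $L^2$. Since $Q$ is compact, $Q\,da_n\to Q\,da$ in $L^2$.

So in each integral of (5), one factor converges strongly in $L^2$ and the other weakly. It follows that $c(u)=\lim c(u_n)=c$. Thus $a\in\mathcal S(b,\alpha,c)$, and by Step 2 it is a minimizer.

**Step 5: integral sectors are nonempty.** Let $c\in\mathbb Z^N\cong\pi_3(\tilde G)$. Compose a smooth degree-one map $M\to S^3$ with a smooth representative of $c$, obtaining $w:M\to\tilde G$. Put $u=(p\circ w)\,v_\alpha$.

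Since $p\circ w$ is trivial on $\pi_1$, we have $\alpha_u=\alpha$. Since $uv_\alpha^{-1}=p\circ w$, we have $c(u)=c$. Finally, $u^{-1}du$ is smooth, so $(*)$ with $u^{-1}du$ in place of $\eta$ shows that $E[b^u]<\infty$. Hence $b^u\in\mathcal S(b,\alpha,c)$, which completes the proof of the Theorem. ∎
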